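\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\essinf}{ess\,inf}

\allowdisplaybreaks

\begin{document}

\title{Global existence of regular solutions to a nonlinear model for thermoelasticity in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a nonlinear model for thermoelastic solids has unique global regular solutions in two space dimensions, for initial data of any size. The model is posed on the torus. It couples (i) the equations of linear, possibly anisotropic elastodynamics, with thermal stress and without viscosity, to (ii) the heat equation, in which the adiabatic heating term retains its dependence on the temperature. To our knowledge, such a result was previously available only for small data or in one dimension. The proof rests on an absorption argument that gains one derivative when the energy is small, following the treatment of magnetoelasticity by B.~Bene\v{s}ov\'a, J.~Forster, C.~Liu and A.~Schl\"omerkemper. A new family of almost monotone truncated energies then shows that the part of the energy which has to be small always is.
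\end{abstract}

\section{Introduction}

A thermoelastic solid expands when it is heated and warms up when it is compressed. Together with heat conduction, these two effects damp elastic waves even in a material that has no viscosity at all. The heating caused by a given rate of compression is proportional to the absolute temperature. The linear theory replaces this factor by a constant. If it is kept, one obtains a nonlinear system that conserves the total energy, produces entropy and preserves the positivity of the temperature.

The analysis of the linear theory goes back to \cite{Dafermos}. For nonlinear stress--strain relations, small smooth solutions in one dimension are global \cite{Slemrod}, whereas large ones may break down \cite{DafermosHsiao}; see \cite{JiangRacke} for a systematic account. With viscosity, weak solutions for large data were constructed in, e.g., \cite{BlanchardGuibe,Roubicek}. We are concerned with the inviscid model in which the stress is linear and the adiabatic heating is the only nonlinearity. Three works on this model are closest to ours. Bies and Cie\'slak \cite{BiesCieslak} obtained global regular solutions for large data in one dimension, by means of a functional that contains the Fisher information of the temperature. Cie\'slak, Muha and Trifunovi\'c \cite{CMT} constructed global generalized solutions with defect measures in three dimensions. Bies, Cie\'slak, Fuest, Lankeit, Muha and Trifunovi\'c \cite{BCFLMT} extended the Fisher information method to two- and three-dimensional tori. They obtained regular solutions that are global for small data and local in time for large data. As far as we know, the global regularity of large solutions has remained open in every dimension greater than one.

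The main difficulty is that the two-dimensional problem is critical for the energy. A fixed amount of kinetic energy on an arbitrarily small disc can be turned into heat, and back again, before conduction has removed it. Neither the energy nor the entropy balance prevents this exchange from carrying energy to ever smaller scales in finite time.

In this article we solve the large-data problem on the two-dimensional torus. Our starting point is the way in which Bene\v{s}ov\'a, Forster, Liu and Schl\"omerkemper \cite{BFLS}, building on \cite{CarbouFabrie}, handle the coupling in planar magnetoelasticity. They first let the coupling terms cancel in the energy balance. They then gain one derivative by absorbing the single remaining critical term, the fourth power of the gradient of the magnetization, into the dissipation. This uses a planar interpolation inequality and requires the energy to be small. We find the same structure in thermoelasticity, the critical term being the third power of the temperature, cf.\ \eqref{Xid} below.

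To dispense with the smallness assumption, we introduce truncated energies. They count only the heat below a temperature $M$ and the elastic waves below a wave number of order $\sqrt M$. A second application of the absorption argument shows that such an energy is almost nondecreasing, uniformly in $M$, as long as there is little heat at intermediate temperatures. This condition holds automatically at a putative blow-up time, and it can be propagated from there \emph{backwards} in time. Consequently heat cannot concentrate, and the solution stays regular.

Some of our devices have counterparts in other problems. Continuing a solution until a critical energy concentrates is the scheme of \cite{Struwe}. The sum of the temperature and the rate of dilatation plays a role similar to that of the change of variables in \cite{Pego}. Multiplying a density by the exponential of a potential is common in chemotaxis, cf., e.g., \cite{FFH}. We have not seen the truncated energies \eqref{defY} or their monotonicity elsewhere.

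In Section~\ref{sec:model} we introduce the model and derive it from a free energy. Section~\ref{sec:main} contains the main result, Theorem~\ref{thm}, which is proved in Section~\ref{sec:proof}. Two lemmas needed on the way are proved in Section~\ref{sec:lemmas}.

\section{Presentation of the model}\label{sec:model}

Let $\Omega=\R^2/\Z^2$. The unknowns are the displacement $u:\Omega\times[0,T)\to\R^2$ and the absolute temperature $\theta:\Omega\times[0,T)\to(0,\infty)$. They obey
\begin{align}
&\rho\,\partial_t^2u-\Div\mathcal T=0 &&\text{(balance of momentum)},\label{mom}\\
&\theta\,\partial_t\eta+\Div q=0 &&\text{(balance of entropy)},\label{ent}
\end{align}
where $\rho>0$ is the constant mass density, $\mathcal T$ the stress tensor and $\eta$ the entropy. The heat flux is given by Fourier's law $q=-\kappa\nabla\theta$ with a constant $\kappa>0$.

The stress and the entropy are obtained from the Helmholtz free energy density
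\[
\psi(\nabla u,\theta)=\underbrace{\tfrac12\A\nabla u:\nabla u}_{\text{elastic energy}}\;-\underbrace{\mu\,\theta\Div u}_{\text{thermal expansion}}-\;\underbrace{c\,\theta(\log\theta-1)}_{\text{thermal part}},
\]
with a heat capacity $c>0$, a coupling constant $\mu\neq0$ and a constant elasticity tensor $\A$. Namely,
\[
\mathcal T=\partial_{\nabla u}\psi=\A\nabla u-\mu\theta\,\mathbb I,\qquad \eta=-\partial_\theta\psi=c\log\theta+\mu\Div u .
\]
We take $\kappa t/c$ as the new time and replace $u$, $\theta$, $\A$ by $\mu u/c$, $\mu^2c\,\theta/(\rho\kappa^2)$, $c^2\A/(\rho\kappa^2)$, respectively. Then \eqref{mom}--\eqref{ent} become
\begin{align}
&\partial_t^2u-\Div(\A\nabla u)=-\nabla\theta,\label{sys1}\\
&\partial_t\theta-\Delta\theta=-\theta\Div\partial_tu\label{sys2}
\end{align}
in $\Omega\times(0,T)$. We add the initial conditions
\begin{equation}\label{init}
u(\cdot,0)=u_0,\qquad \partial_tu(\cdot,0)=u_1,\qquad\theta(\cdot,0)=\theta_0 .
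\end{equation}

\section{Main result}\label{sec:main}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $H^k$ for $W^{k,2}(\Omega)$, regardless of the number of components. Integrals without a specified domain extend over $\Omega$, which has measure one, and $a_+=\max\{a,0\}$. We first fix the class of solutions.

\begin{defi}\label{def}
Let $0<T\le\infty$. A pair $(u,\theta)$ is a regular solution of \eqref{sys1}--\eqref{init} on $[0,T)$ if for every $T'<T$
\begin{gather*}
u\in C([0,T'];H^2)\cap C^1([0,T'];H^1),\qquad \theta\in C([0,T'];H^1)\cap L^2(0,T';H^2),\\
\essinf_{\Omega\times(0,T')}\theta>0,
\end{gather*}
if \eqref{sys1}--\eqref{sys2} hold in the sense of distributions, and if \eqref{init} is satisfied.
\end{defi}

On the elasticity tensor we impose only symmetry and the Legendre--Hadamard condition. That is, there is $\alpha>0$ such that
\begin{equation}\label{LH}
\A F:G=\A G:F,\qquad \A(a\otimes\xi):(a\otimes\xi)\ge\alpha|a|^2|\xi|^2
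\end{equation}
for all $F,G\in\R^{2\times2}$ and $a,\xi\in\R^2$. This covers the Laplace and Lam\'e operators considered in \cite{BCFLMT} as well as anisotropic materials.

\begin{theorem}\label{thm}
Let $\Omega=\R^2/\Z^2$ and let $\A$ satisfy \eqref{LH}. Let $u_0\in H^2$, $u_1\in H^1$ and $\theta_0\in H^1$ with $\essinf\theta_0>0$. Then \eqref{sys1}--\eqref{init} has a unique regular solution on $[0,\infty)$.

If, in addition, $(u_0,u_1,\theta_0)\in H^{k+1}\times H^k\times H^k$ for an integer $k\ge2$, then
\[
(u,\partial_tu,\theta)\in C([0,\infty);H^{k+1}\times H^k\times H^k).
\]
In particular, smooth data give a smooth solution on $\Omega\times[0,\infty)$.
\end{theorem}

The proof is given in Section~\ref{sec:proof}. We show that a local solution can be continued as long as the heat above some fixed temperature remains below a universal threshold. We then verify this condition near any finite time. Before that, we comment on the scope of the theorem.

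\begin{rem}[Size of the data]
No smallness is assumed. If the total energy is below the absolute constant $\eps_0$ in \eqref{small}, then Steps~1 and~2 of the proof already give the result. This is the analogue of the smallness condition in \cite{BFLS}. Steps~3 to~6 remove it.
\end{rem}

\begin{rem}[Two dimensions]
Without the elastic term, which is of lower order in this scaling, the system for $v=\partial_tu$ and $\theta$ is invariant under
\[
(v,\theta)\mapsto\big(\lambda v(\lambda x,\lambda^2t),\,\lambda^2\theta(\lambda x,\lambda^2t)\big).
\]
The energy $\int\frac12|v|^2+\theta$ is invariant exactly in two dimensions. The identities \eqref{Xid} and \eqref{Yid} hold in any dimension, but the inequalities \eqref{GN} and \eqref{Trud} do not. We make no claim about three dimensions.
\end{rem}

\begin{rem}[Boundaries and large times]
We use the periodic setting to commute the elasticity operator with the resolvent of the Laplacian, so a clamped boundary is not covered. Moreover, the proof is by contradiction and gives no explicit bound on the growth of the solution. In particular, we do not extend the large-time asymptotics of \cite{BCFLMT} to large data.
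\end{rem}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

Throughout, $C$ denotes a constant that may vary from line to line. Unless stated otherwise, it depends only on $\A$ and on the total energy $E$ defined in \eqref{energy}. It never depends on the parameter $M$. We will use the Gagliardo--Nirenberg inequalities \cite{Nirenberg}
\begin{equation}\label{GN}
\int|f|^p\,dx\le C_0\big(\|f\|_1\|\nabla f\|_2^{p-1}+\|f\|_1^p\big),\qquad f\in H^1,\quad p\in\{3,5\},
\end{equation}
with an absolute constant $C_0$, and Agmon's inequality $\|f\|_\infty\le C\|f\|_2^{1/2}\|f\|_{H^2}^{1/2}$.

\begin{proof}[Proof of Theorem \ref{thm}]
We begin with the local theory.

\medskip
\noindent{\bf Step 1: Local solutions and balance laws}\\
The following lemma is standard. For completeness we prove it in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:local}
For data as in Theorem~\ref{thm} there is a unique regular solution on a maximal interval $[0,T)$, $0<T\le\infty$. It has the following properties.
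\begin{itemize}
\item[(i)] If $T<\infty$, then $\|u(t)\|_{H^2}+\|\partial_tu(t)\|_{H^1}+\|\theta(t)\|_{H^1}$ is unbounded as $t\uparrow T$.
\item[(ii)] Data in $H^{k+1}\times H^k\times H^k$ give $(u,\partial_tu,\theta)\in C([0,T);H^{k+1}\times H^k\times H^k)$, and smooth data give a smooth solution.
\item[(iii)] On every $[0,T']$ with $T'<T$, the solution is a limit, in the spaces of Definition~\ref{def}, of smooth solutions whose temperatures have a common positive lower bound.
\end{itemize}
\end{lemma}

It remains to show that $T=\infty$. \emph{From now on we assume that $T<\infty$.} It suffices to verify the identities below for smooth solutions. Indeed, after integration in time, each of their terms is continuous under the convergence in (iii).

We set
\[
v=\partial_tu,\qquad s=\Div v,\qquad \ell=\log\theta,
\]
and we let $w$ be the solution with mean zero of $\Delta w=\Div\Div(\A\nabla u)$. By Plancherel's theorem, $\|w\|_{H^j}\le C\|\nabla u\|_{H^j}$ for $j=0,1$. Equations \eqref{sys1} and \eqref{sys2} yield
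\begin{equation}\label{sl}
\partial_ts=\Delta(w-\theta),\qquad \partial_t\ell-\Delta\ell=|\nabla\ell|^2-s .
\end{equation}
The mechanical energy $\cE=\frac12\int|v|^2+\A\nabla u:\nabla u\,dx$ satisfies $\frac{d}{dt}\cE=\int\theta s\,dx$, while $\frac d{dt}\int\theta\,dx=-\int\theta s\,dx$. The coupling terms cancel, and so
\begin{equation}\label{energy}
E:=\cE(t)+\int\theta(t)\,dx
\end{equation}
does not depend on $t$. By \eqref{LH},
\begin{equation}\label{ebounds}
\|\theta\|_1\le E,\qquad\|v\|_2^2+\alpha\|\nabla u\|_2^2\le2E,\qquad \|w\|_2\le C .
\end{equation}
Integrating the equation for $\ell$ and using $\int\ell\,dx\le\log E$, which is Jensen's inequality, we also obtain
\begin{equation}\label{entropy}
\int_0^T\|\nabla\ell\|_2^2\,dt\le\log E-\int\log\theta_0\,dx<\infty .
\end{equation}

\medskip
\noindent{\bf Step 2: A-priori estimates in the absence of concentration}\\
We claim that the following statement contradicts $T<\infty$:
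\begin{equation}\label{small}
\text{there are $\Lambda\ge1$ and $t_0<T$ with}\quad\sup_{t_0\le t<T}\int(\theta(t)-\Lambda)_+\,dx\le\eps_0:=\frac1{8C_0}.
\end{equation}
To see this, consider
\[
X=\frac12\int|\nabla v|^2+\sum_{i=1}^2\A\nabla\partial_iu:\nabla\partial_iu\,dx+\int\theta s\,dx+\|\theta\|_2^2 .
\]
On the torus $\|s\|_2\le\|\nabla v\|_2$, and hence
\[
X\ge\tfrac16\|\nabla v\|_2^2+\tfrac\alpha2\|\nabla^2u\|_2^2+\tfrac14\|\theta\|_2^2 .
\]
By \eqref{sys1}, \eqref{sys2} and \eqref{sl}, the time derivatives of the three terms in $X$ are, in this order,
\begin{gather*}
-\int s\Delta\theta\,dx,\qquad \int s\Delta\theta-\theta s^2-\nabla\theta\cdot\nabla w+|\nabla\theta|^2\,dx,\qquad -2\int|\nabla\theta|^2+\theta^2s\,dx .
\end{gather*}
The terms of highest order cancel. Completing a square, we find
\begin{equation}\label{Xid}
\frac{d}{dt}X+\|\nabla\theta\|_2^2+\int\theta(s+\theta)^2\,dx=\int\theta^3\,dx-\int\nabla\theta\cdot\nabla w\,dx .
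\end{equation}
The last term is at most $\frac14\|\nabla\theta\|_2^2+CX$. The cubic term is critical, and we absorb it. For $t\ge t_0$, \eqref{GN} and \eqref{small} give
\[
\int\theta^3\,dx\le4\int(\theta-\Lambda)_+^3\,dx+4\Lambda^3\le\frac12\|\nabla\theta\|_2^2+4C_0\eps_0^3+4\Lambda^3 .
\]
By Gronwall's lemma, $X$ is bounded on $[t_0,T)$. Together with \eqref{ebounds} and $\partial_tu=v$, this bounds $\|u\|_{H^2}$, $\|v\|_{H^1}$ and $\|\theta\|_2$.

Finally, we test \eqref{sys2} with $-\Delta\theta$ and use Agmon's inequality:
\[
\frac12\frac d{dt}\|\nabla\theta\|_2^2+\|\Delta\theta\|_2^2\le\|\theta\|_\infty\|s\|_2\|\Delta\theta\|_2\le C'\big(1+\|\Delta\theta\|_2\big)^{3/2},
\]
where $C'$ depends on the bounds just obtained. By Young's inequality, $\|\nabla\theta\|_2$ is bounded as well. This contradicts Lemma~\ref{lem:local}(i).

The remaining steps prove \eqref{small}.

\medskip
\noindent{\bf Step 3: The state at the final time}\\
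By \eqref{entropy} and \eqref{ebounds}, the right-hand side of the equation for $\ell$ in \eqref{sl} belongs to $L^1(0,T;L^1)+L^2(0,T;H^{-1})$. In Duhamel's formula, the first part contributes a function in $C([0,T];L^1)$ and the second one a function in $C([0,T];L^2)$. Hence $\ell$ extends to an element of $C([0,T];L^1)$. We put $\theta(T)=\exp\ell(T)$. By Fatou's lemma, $\theta(T)\in L^1$.

By \eqref{sys1} and \eqref{ebounds}, every Fourier coefficient of $u$ and of $v$ is Lipschitz continuous in time. Hence $(u,v)$ extends to a weakly continuous map $[0,T]\to H^1\times L^2$. We define $s(T)$ and $\cE(T)$ from this extension, and we set
\[
E_T=\cE(T)+\int\theta(T)\,dx .
\]
By lower semicontinuity, $E_T\le E$. The difference is the energy that might have escaped to small scales.

\medskip
\noindent{\bf Step 4: Truncated energies}\\
For $M\ge1$ let $N=16M$ and
\[
R=R_M=N(N-\Delta)^{-1}.
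\]
The operator $R$ is a convolution with a symmetric probability density. We introduce
\begin{equation}\label{defchi}
\chi=-(N-\Delta)^{-1}s,\qquad \vartheta=\frac\theta M,\qquad z=\vartheta e^\chi,\qquad g=\frac z{1+z},\qquad\gamma=g-Rg .
\end{equation}
All of these depend on $M$. Since $s=\Div v$, Plancherel's theorem gives, for $t\in[0,T]$,
\begin{equation}\label{chibound}
\|\nabla\chi\|_2^2+N\|\chi\|_2^2\le\|v\|_2^2\le2E .
\end{equation}
The truncated energy is
\begin{equation}\label{defY}
Y_M=\underbrace{M\int\log(1+z)\,dx}_{\text{heat below temperature $M$}}+\underbrace{\frac12\int v\cdot Rv+\A\nabla u:R\nabla u\,dx}_{=:\ \cE_M,\ \text{energy of long waves}} .
\end{equation}
By \eqref{LH}, each Fourier mode carries nonnegative mechanical energy. Therefore $\cE_M$ increases to $\cE$ as $M\to\infty$. The factor $e^\chi$ in $z$ is essential: it makes the conversion of short waves into heat appear with a favourable sign in the derivative of $Y_M$, which we now compute.

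From \eqref{defchi} and \eqref{sl} we have
\[
s=\Delta\chi-N\chi,\qquad Rs=-N\chi,\qquad\partial_t\chi=(I-R)(w-\theta).
\]
Since $R$ is self-adjoint and commutes with derivatives,
\begin{equation}\label{EM}
\frac d{dt}\cE_M=-\int Rv\cdot\nabla\theta\,dx=\int\theta\,Rs\,dx=-N\int\theta\chi\,dx .
\end{equation}
Furthermore, $\log z=\ell+\chi-\log M$, so that
\begin{equation}\label{gradg}
\nabla g=g(1-g)(\nabla\ell+\nabla\chi)
\end{equation}
and
\[
\partial_t\log(1+z)=g\big(\Delta\ell-\Delta\chi+|\nabla\ell|^2+N\chi+(I-R)(w-\theta)\big).
\]
When we integrate the two Laplacians by parts, the mixed terms cancel:
\[
\int g\,\Delta(\ell-\chi)\,dx=\int g(1-g)\big(|\nabla\chi|^2-|\nabla\ell|^2\big)\,dx .
\]
Combining this with \eqref{EM}, we arrive at
\begin{equation}\label{Yid}
\frac d{dt}Y_M=M(D+S)+M\int\gamma w\,dx\qquad\text{on }[0,T),
\end{equation}
where
\begin{equation}\label{DS}
D=\int g^2|\nabla\ell|^2+g(1-g)|\nabla\chi|^2\,dx,\qquad S=M\int16(g-\vartheta)\chi-\gamma\vartheta\,dx .
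\end{equation}
The term $D$ is nonnegative. The next lemma, which concerns a fixed time, says that it absorbs $S$. Its proof is postponed to Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:absorb}
For every $E>0$ there are $\delta\in(0,1]$ and $C_*>0$ with the following property. Let $\Lambda\ge1$, $M\ge(10\Lambda)^3$ and $N=16M$. Let $\theta,\chi\in H^1$ satisfy
\[
\essinf\theta>0,\qquad\|\theta\|_1\le E,\qquad\|\nabla\chi\|_2^2+N\|\chi\|_2^2\le2E .
\]
Put $\ell=\log\theta$, and define $\vartheta,z,g,\gamma,D,S$ by \eqref{defchi} and \eqref{DS}. If
\begin{equation}\label{defQ}
Q_M:=\int(Mg-\Lambda)_+\,dx\le\delta,
\end{equation}
then
\[
S\ge-\frac D2-\frac{C_*}M\qquad\text{and}\qquad M\|\gamma\|_2^2\le\frac D{32}.
\]
\end{lemma}

Note that $Mg\le M$. Thus $Q_M$ essentially measures the heat at temperatures between $\Lambda$ and $M$. Condition \eqref{defQ} does not require the heat at much higher temperatures, or the mechanical energy, to be small.

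By the second assertion of the lemma,
\[
M\Big|\int\gamma w\,dx\Big|\le(MD)^{1/2}\|w\|_2\le\frac14MD+\|w\|_2^2 .
\]
In view of \eqref{ebounds}, \eqref{chibound} and \eqref{Yid}, there is thus a constant $C_1$, depending only on $E$ and $\A$, such that for all $\Lambda\ge1$ and $M\ge(10\Lambda)^3$
\begin{equation}\label{mono}
\frac d{dt}Y_M\ge-C_1\qquad\text{at almost every time at which }Q_M\le\delta .
\end{equation}

\medskip
\noindent{\bf Step 5: The truncated energies near the final time}\\
For fixed $M$, the maps $v\mapsto\chi$ and $R$ are compact on $L^2$. Moreover, $\log(1+z)$ and $g$ are Lipschitz functions of $\ell+\chi$. By Step~3, the functions $\cE_M$, $Y_M$ and $Q_M$ are therefore continuous on the closed interval $[0,T]$. Let us fix
\[
\eps=\tfrac15\min\{\delta,\eps_0\}.
\]

We first bound $Y_M(T)$ from above. For $a>0$ we have, pointwise,
\[
M\log(1+z)\le e^a\theta+\frac{M\chi^2}a .
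\]
For $\chi\le a$ this follows from $\log(1+z)\le z$. For $\chi>a$ it follows from $1+z\le e^\chi(1+\vartheta)$. In addition, by dominated convergence,
\[
M\|\chi(T)\|_2^2\le\sum_{n\in\Z^2}\frac{M|2\pi n|^2}{(16M+|2\pi n|^2)^2}\,|\hat v(n,T)|^2\longrightarrow0\qquad\text{as }M\to\infty .
\]
Letting first $M\to\infty$ and then $a\to0$, we get $\limsup_{M\to\infty}Y_M(T)\le E_T$. Hence
\begin{equation}\label{upper}
Y_M(T)\le E_T+\eps\qquad\text{for all sufficiently large }M .
\end{equation}

Next we bound $Y_M(t)$ from below, on a time interval that does not depend on $M$. By monotone convergence, we can fix $\Lambda\ge1$ such that the function
\[
L(t)=\int\min\{\theta(t),\Lambda\}\,dx+\cE_\Lambda(t)
\]
satisfies $L(T)>E_T-\eps$. The map $r\mapsto\min\{e^r,\Lambda\}$ has Lipschitz constant $\Lambda$, so $L$ is continuous on $[0,T]$. We fix $t_0\in[0,T)$ such that
\begin{equation}\label{t0}
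L\ge E_T-\eps\quad\text{on }[t_0,T]\qquad\text{and}\qquad C_1(T-t_0)\le\eps .
\end{equation}
With $\zeta=\theta e^\chi$ we have $Mg=\zeta/(1+\zeta/M)$, which is increasing in $\zeta$. Therefore
\[
\min\{Mg,\Lambda\}\ge\min\{\zeta,\Lambda\}-\frac{\Lambda^2}M\ge\min\{\theta,\Lambda\}-\Lambda|\chi|-\frac{\Lambda^2}M .
\]
We also have $\log(1+z)\ge g$ and $Mg=(Mg-\Lambda)_++\min\{Mg,\Lambda\}$. For $M\ge\Lambda$, so that $\cE_M\ge\cE_\Lambda$, it follows with \eqref{chibound} that
\[
Y_M(t)\ge Q_M(t)+L(t)-\Lambda\Big(\frac{2E}{N}\Big)^{1/2}-\frac{\Lambda^2}M .
\]
Consequently there is $M_0\ge(10\Lambda)^3$ such that, for all $M\ge M_0$, we have \eqref{upper} and
\begin{equation}\label{lower}
Q_M(t)\le Y_M(t)-E_T+2\eps\qquad\text{for all }t\in[t_0,T].
\end{equation}

\medskip
\noindent{\bf Step 6: Propagation of smallness backwards in time}\\
Fix $M\ge M_0$. By \eqref{upper} and \eqref{lower}, $Q_M(T)\le3\eps<\delta$. Since $Q_M$ is continuous,
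\[
t_1=\inf\big\{t\in[t_0,T]:\ Q_M\le\delta\text{ on }[t,T]\big\}
\]
is smaller than $T$. On $(t_1,T)$ we may integrate \eqref{mono}. Using \eqref{upper} and \eqref{t0}, we obtain
\[
Y_M(t)\le Y_M(T)+C_1(T-t)\le E_T+2\eps\qquad\text{for }t\in[t_1,T].
\]
Now \eqref{lower} gives $Q_M\le4\eps<\delta$ on $[t_1,T]$. By continuity, this is possible only if $t_1=t_0$. We have thus shown that
\[
\int(Mg(t)-\Lambda)_+\,dx\le4\eps\qquad\text{for all }t\in[t_0,T]\text{ and all }M\ge M_0 .
\]

Finally, fix $t\in[t_0,T)$ and let $M\to\infty$. By \eqref{chibound}, $\chi(t)\to0$ almost everywhere along a subsequence. Along it, $Mg(t)\to\theta(t)$ almost everywhere, and Fatou's lemma yields
\[
\int(\theta(t)-\Lambda)_+\,dx\le4\eps\le\eps_0 .
\]
This is \eqref{small}. By Step~2, the assumption $T<\infty$ is false. Uniqueness and higher regularity are contained in Lemma~\ref{lem:local}.
\end{proof}

\section{Proofs of Lemma \ref{lem:local} and Lemma \ref{lem:absorb}}\label{sec:lemmas}

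\begin{proof}[Proof of Lemma \ref{lem:local}]
For $k\ge1$ and $0<\tau\le1$ let $Z^k_\tau=C([0,\tau];H^k)\cap L^2(0,\tau;H^{k+1})$. Solving mode by mode and using \eqref{LH}, one obtains the linear estimates
\begin{align}
\|(u,\partial_tu)\|_{C([0,\tau];H^{k+1}\times H^k)}&\le C\big(\|u_0\|_{H^{k+1}}+\|u_1\|_{H^k}+\tau^{1/2}\|\bar\theta\|_{Z^k_\tau}\big),\label{linw}\\
\|\theta\|_{Z^k_\tau}&\le C\big(\|\theta_0\|_{H^k}+\|f\|_{L^2(0,\tau;H^{k-1})}\big)\label{linh}
\end{align}
for the equations $\partial_t^2u-\Div(\A\nabla u)=-\nabla\bar\theta$ and $\partial_t\theta-\Delta\theta=f$. Here $C$ depends only on $\A$ and $k$.

\medskip
\noindent{\bf Existence and uniqueness:} Given $\bar\theta\in Z^1_\tau$, we solve the first equation for $u$ and then the second one for $\theta$, with $f=-\bar\theta\Div\partial_tu$. By Agmon's inequality,
\[
\|f\|_{L^2(0,\tau;L^2)}\le C\tau^{1/4}\|\bar\theta\|_{Z^1_\tau}\|\partial_tu\|_{C([0,\tau];H^1)} .
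\]
This estimate is bilinear. Together with \eqref{linw}--\eqref{linh}, it shows that $\bar\theta\mapsto\theta$ is a contraction on a ball of $Z^1_\tau$, provided $\tau$ is small in terms of the norm of the data in $H^2\times H^1\times H^1$. The same estimates give uniqueness and locally Lipschitz dependence on the data. Leaving the sign of $\theta$ aside for the moment, we obtain a maximal solution with property (i). On each $[0,T']$ with $T'<T$, it depends continuously on the data.

\medskip
\noindent{\bf Higher regularity:} Let $k\ge2$ and let the data belong to $H^{k+1}\times H^k\times H^k$. Assume inductively that $a:=\theta\in L^2(0,T';H^k)$, which we know for $k=2$. Consider the linear system
\[
\partial_t^2\tilde u-\Div(\A\nabla\tilde u)=-\nabla\tilde\theta,\qquad\partial_t\tilde\theta-\Delta\tilde\theta=-a\Div\partial_t\tilde u
\]
with the same data. We have $\|a\Div\partial_t\tilde u\|_{H^{k-1}}\le C\|a\|_{H^k}\|\partial_t\tilde u\|_{H^k}$. Hence \eqref{linw}--\eqref{linh} give a contraction at level $k$ on successive intervals of a fixed length, and thus a solution on $[0,T']$. Since $a\in L^2(0,T';L^\infty)$, solutions of the linear system are unique at level $1$. Therefore $(\tilde u,\tilde\theta)=(u,\theta)$, and in particular $\theta\in L^2(0,T';H^{k+1})$. This completes the induction. For smooth data, smoothness in time follows from the equations. We have proved (ii).

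\medskip
\noindent{\bf Positivity and approximation:} For smooth data with $\theta_0>0$, the maximum principle gives $\theta>0$. By \eqref{sl}, $\partial_t\ell-\Delta\ell\ge-s$. The heat semigroup maps $L^2$ to $L^\infty$ with norm at most $C(1+t^{-1/2})$, so that
\[
\log\theta(x,t)\ge\log\min\theta_0-C\int_0^t\big(1+(t-t')^{-1/2}\big)\|s(t')\|_2\,dt' .
\]
For general data we mollify, which does not decrease $\essinf\theta_0$. By continuous dependence, the corresponding smooth solutions exist on $[0,T']$ for all small mollification parameters, and they converge to $(u,\theta)$. The last estimate bounds their temperatures from below by a common positive constant. This proves (iii) and the positivity required in Definition~\ref{def}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:absorb}]
In this proof, constants depend only on $E$ unless we indicate otherwise. We use the measure $dm=M\,dx$, for which $\int\vartheta\,dm\le E$, and the norm $\|F\|_{(M)}^2=\|\nabla F\|_2^2+M\|F\|_2^2$.

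\medskip
\noindent{\bf Consequences of the dissipation:} By \eqref{gradg} and $0<g<1$, we have $\|\nabla g\|_2^2\le2D$. The symbol of $I-R$ is $|\xi|^2/(N+|\xi|^2)$. It is bounded by $|\xi|^2/N$, and its square is bounded by $|\xi|^2/(4N)$. Hence
\begin{equation}\label{gam}
\int g\gamma\,dm\le\frac D8,\qquad\int\gamma^2\,dm\le\frac D{32},
\end{equation}
which includes the second assertion. Since $0\le Rg\le1$, we also have $-1\le\gamma\le g$.

Let $b=(g-\Lambda/M)_+$. Assumption \eqref{defQ} means that $\|b\|_1\le\delta/M$. As $\|\nabla b\|_2^2\le2D$ and $\delta\le1$, \eqref{GN} gives
\begin{equation}\label{b}
\int b^3\,dm\le C_0\big(2\delta D+M^{-2}\big),\qquad\int b^5\,dm\le C_0\big(4\delta D^2+M^{-4}\big).
\end{equation}
Since $g\le b+\Lambda/M$ and $\Lambda^3\le M$, it follows that
\begin{equation}\label{g3}
\int g^3\,dm\le C\big(\delta D+M^{-1}\big).
\end{equation}

\medskip
\noindent{\bf A pointwise bound:} Put
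\[
\omega=1-e^{-\chi},\qquad P=16\,g\chi\omega\ge0,\qquad\Sigma=\big\{\min\{\vartheta,z\}\ge\tfrac18\big\}.
\]
Multiplying $z=g(1+z)$ by $e^{-\chi}$, we find $g-\vartheta=g\omega-g\vartheta$. The integrand of $S$ can therefore be written as
\begin{equation}\label{split}
16(g-\vartheta)\chi-\gamma\vartheta=(g-\vartheta)(16\chi+\gamma)-g\gamma=P+g\omega\gamma-g\vartheta(16\chi+\gamma)-g\gamma .
\end{equation}

Consider first the term $g\omega\gamma$. If $|\chi|\ge1$, then $|\omega\gamma|\le|\omega|\le\chi\omega$. If $|\chi|\le1$, then $|\omega|\le2|\chi|$, and so $|\omega\gamma|\le\omega^2+\gamma^2/4\le2\chi\omega+\gamma^2/4$. In both cases
\begin{equation}\label{p1}
|g\omega\gamma|\le\frac P4+\frac{\gamma^2}4 .
\end{equation}

Next, $g\vartheta(16\chi+\gamma)\le16g\vartheta\chi_++g^2\vartheta$. On $\Sigma$ this is at most $\vartheta(1+16\chi_+)$. Outside $\Sigma$ we distinguish two cases, and we use that $\min\{z,1\}\le2g$.

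Suppose that $\chi\ge0$. Then $\vartheta\le z$ and $\vartheta<\frac18$, whence $\vartheta\le2g$ and $g^2\vartheta\le2g^3$. If $\vartheta\le\omega/4$, then $16g\vartheta\chi\le P/4$. Otherwise $\omega<4\vartheta<\frac12$. This forces $\chi<1$, and therefore $\chi\le2\omega\le8\vartheta$. In that case $16g\vartheta\chi\le128g\vartheta^2\le512g^3$.

Suppose that $\chi<0$. Then $z<\frac18$, so $\vartheta=ze^{-\chi}\le2g(1+|\omega|)$ and $g^2\vartheta\le2g^3(1+|\omega|)$. For $\chi\ge-1$ this is at most $6g^3$. For $\chi<-1$ it is at most $2g^3+2g\chi\omega\le2g^3+P/4$.

Altogether,
\begin{equation}\label{p2}
g\vartheta(16\chi+\gamma)\le\frac P4+514\,g^3+\mathbf 1_\Sigma\,\vartheta(1+16\chi_+).
\end{equation}
We insert \eqref{p1} and \eqref{p2} into \eqref{split}, discard the remaining term $P/2\ge0$, and integrate. With \eqref{gam} and \eqref{g3} we obtain
\begin{equation}\label{Sbound}
S\ge-\frac D4-C\big(\delta D+M^{-1}\big)-I,\qquad I:=\int_\Sigma\vartheta(1+16\chi_+)\,dm .
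\end{equation}
It remains to estimate the contribution $I$ of the hot set $\Sigma$.

\medskip
\noindent{\bf Exponential integrability:} We need the following form of Trudinger's inequality \cite{Trudinger}, with constants independent of $M\ge1$. For $F\in H^1$ and measurable $B\subset\Omega$,
\begin{equation}\label{Trud}
\int_Be^{|F|}\,dm\le2m(B)+2\exp\big(22\|F\|_{(M)}^2\big).
\end{equation}
To verify it, let $p>2$ and $a=p/(p-2)$. Comparison with an integral gives
\[
\sum_{n\in\Z^2}\big(M+|2\pi n|^2\big)^{-a}\le M^{-a}+32\int_0^\infty r(M+r^2)^{-a}\,dr\le8pM^{1-a}.
\]
By the Hausdorff--Young and H\"older inequalities, $\|F\|_p$ is bounded by $\|F\|_{(M)}$ times this sum raised to the power $1/(2a)$. Hence
\[
\int|F|^p\,dm\le(8p)^{p/2}\|F\|_{(M)}^p,
\]
and this is also true for $p=2$. Using $p^p\le e^pp!$ and the Cauchy--Schwarz inequality, we get
\[
\int e^{|F|}-1-|F|\,dm\le\sum_{p\ge2}\frac{(8e)^{p/2}\|F\|_{(M)}^p}{\sqrt{p!}}\le\exp\big(8e\|F\|_{(M)}^2\big).
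\]
Now \eqref{Trud} follows from $e^r\le2+2(e^r-1-r)$ for $r\ge0$.

We apply this with $B=\Sigma$, noting that $m(\Sigma)\le8E$. Since $\|\chi\|_{(M)}^2\le2E$,
\begin{equation}\label{expchi}
\int_\Sigma e^{q|\chi|}\,dm\le C(q,E)\qquad\text{for every }q>0 .
\end{equation}
Next, let $f=\big(\log(8\min\{\vartheta,z\})\big)_+$, which vanishes outside $\Sigma$. On $\Sigma$ we have $g\ge\frac19$ and $|\nabla f|\le|\nabla\ell|+|\nabla\chi|$. Moreover, $f^2\le8\vartheta$ everywhere. Thus
\[
\|f\|_{(M)}^2\le162D+12E .
\]
Since $\vartheta\le e^{f+|\chi|}$ on $\Sigma$, \eqref{Trud} yields a constant $C_2=C_2(E)$ such that
\begin{equation}\label{exptheta}
\int_\Sigma\vartheta^2+\vartheta^4\,dm\le e^A,\qquad A:=C_2(1+D).
\end{equation}

\medskip
\noindent{\bf The hot set when $D$ is large:} For $\beta>0$ we have
\[
\vartheta\chi_+\le\beta\,\vartheta(\log\vartheta)_++\chi_+e^{\chi_+/\beta},\qquad\vartheta(\log\vartheta)_+\le A\vartheta+e^{-A}\vartheta^2 .
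\]
For the first inequality, note that $\vartheta\le e^{\chi_+/\beta}$ whenever $\chi_+>\beta(\log\vartheta)_+$. The second one follows from $\log\vartheta-A\le e^{-A}\vartheta$. By \eqref{expchi} and \eqref{exptheta},
\[
I\le E+16\beta\big(C_2E(1+D)+1\big)+C(\beta,E).
\]
We choose $\beta$ such that $16\beta C_2E=\frac1{16}$, and obtain $I\le D/16+C$. Hence there is $D_0=D_0(E)$, independent of $\delta$, such that
\begin{equation}\label{large}
I\le\frac D8\qquad\text{if }D\ge D_0 .
\end{equation}

\medskip
\noindent{\bf The hot set when $D$ is bounded:} Let $D\le D_0$. By \eqref{expchi} and \eqref{exptheta}, the function $\vartheta(1+16\chi_+)$ is bounded in $L^2(\Sigma,dm)$ by a constant depending only on $E$. Since $\Lambda/M\le10^{-3}$, we have $b\ge\frac1{10}$ on $\Sigma$. The second estimate in \eqref{b} then gives $m(\Sigma)\le C(\delta D^2+M^{-4})$. By the Cauchy--Schwarz inequality,
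\begin{equation}\label{bounded}
I\le C\,m(\Sigma)^{1/2}\le C\big(\delta^{1/2}D+M^{-2}\big)\qquad\text{if }D\le D_0 .
\end{equation}

None of the constants depends on $\delta$, $\Lambda$ or $M$. We may therefore choose $\delta=\delta(E)$ so small that the term $C\delta D$ in \eqref{Sbound} and the term $C\delta^{1/2}D$ in \eqref{bounded} are each at most $D/8$. Then \eqref{Sbound}, \eqref{large} and \eqref{bounded} give $S\ge-D/2-C_*/M$.
\end{proof}

\end{document}
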